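# Rewriting in Artin groups without insertion

Claude

*Autonomous unpublished manuscript*

**Abstract –** We prove that, in every Artin group, a word that represents the identity can be rewritten into the empty word without inserting any trivial factor. The rules are free reduction, left and right reversing, commutation, and the exchange of $ss^{-1}$ with $s^{-1}s$. In particular, Artin's presentation has Property H once the tautological relations $ss=ss$ are adjoined to it. The proof gives a stronger statement about products of two parabolic subgroups, which fails for four factors. The conjecture of Dehornoy and Godelle, which does not allow the tautological relations, is not settled here. We reduce it to a statement about connected diagrams without infinite labels.

**M.S.C. 2020 –** 20F36, 20F10, 68Q42.

**Contents.** Introduction · 1. Rewriting systems on signed words · 2. Reduction to diagrams without infinite labels · 3. Transport of spurs · 4. Limits of the result

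## Introduction

Artin's presentation defines both a monoid and a group. In the monoid, the braid relations alone connect any two words with the same value, and Gaussent, Guiraud and Malbos have determined the relations between such computations [GGM]. In the group, one may also delete and insert trivial factors $ss^{-1}$ and $s^{-1}s$. An insertion can be made anywhere and with any letter, independently of the word being rewritten. It is natural to ask whether insertions can be avoided.

Dehornoy and Godelle made this question precise by means of *reversing*. For example, the relation $sts=tst$ gives the two rules
$$s^{-1}t\to ts\,t^{-1}s^{-1}\qquad\text{and}\qquad st^{-1}\to t^{-1}s^{-1}\,ts .$$
A presentation by relations between positive words has *Property H* if every word that represents $1$ can be emptied by free reduction, by reversing, and by applying relations to positive or negative factors. They conjectured that Artin's presentation always has this property, and proved it in type FC [DG]. Godelle and Rees proved it in sufficiently large type [GR]. Dehornoy, Holt and Rees showed that it is equivalent to the semi-convergence of multifraction reduction up to padding [DHR, Proposition 1.14].

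The $K(\pi,1)$ conjecture and the decidability of the word problem have recently been obtained for all Artin groups of finite rank [O1, O2]. Those theorems do not say which rewriting steps suffice, and we do not use them.

Our main result, Theorem 1.2.4, removes insertions for **all** Artin groups, at the cost of one pair of length-preserving rules:
$$ss^{-1}\longleftrightarrow s^{-1}s .$$
We call this *turning*. It is the reversing associated with the tautological relation $ss=ss$. Hence Artin's presentation, extended by these tautologies, has Property H for every Coxeter matrix. Moreover, braid relations of length at least three never have to be applied to positive or negative factors.

This falls short of the conjecture of [DG], since turning cannot be derived from the other rules. The difference is explained in Subsection 4.2.

In Section 1, we define the rewriting systems and strengthen the statement to make an induction possible: a word whose value lies in a product $A_JA_K$ of standard parabolic subgroups should rewrite into a word over $J$ followed by a word over $K$. We say that such a word *splits*.

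In Section 2, we split positive words by a positivity argument in the Iwahori–Hecke algebra, and we show that splitting passes through direct products and amalgams. This part does not use turning. It gives Theorem 2.2.1, which reduces the original conjecture to connected diagrams without infinite labels. The use of amalgams follows [DG, GP], and the one-factor form of splitting is the parabolic strengthening of Property H considered in [DG]. The second factor is what lets the induction close for arbitrary diagrams.

In Section 3, we treat the remaining diagrams. It is known that alternating left and right reversing can create trivial factors; compare [DW] and the example of split reduction in [DHR, §1.3]. We show that, with turning, these factors can be moved along the word, duplicated, and produced for every letter that occurs. This gives Theorem 3.2.1: on such a diagram, a word with letters of both signs rewrites into every equivalent word on the same letters.

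In Section 4, we show that splitting fails for four factors, already in the braid group on four strands.

## 1. Rewriting systems on signed words

### 1.1. Artin groups

**1.1.1. Notation.** We fix a Coxeter system $(W,S)$ with $S$ finite and matrix $(m_{st})$. Let $\langle st\rangle^n$ be the alternating word $sts\cdots$ of length $n$. The *Artin group* $A$ is generated by $S$, subject to the braid relations
$$\langle st\rangle^{m_{st}}=\langle ts\rangle^{m_{st}}\qquad(s\neq t,\ m_{st}<\infty).$$
For $X\subseteq S$, we write $A_X$ and $W_X$ for the subgroups of $A$ and $W$ generated by $X$.

Two generators $s,t$ are *adjacent* if $m_{st}\geq3$, the value $\infty$ being allowed. A subset $X$ is *connected* if it is connected for adjacency. It is *$\infty$-free* if $m_{st}<\infty$ for all $s,t\in X$.

**1.1.2. Signed words.** An *$X$-word* is a word in the letters $s$ and $\bar s$, for $s\in X$, where $\bar s$ stands for $s^{-1}$. We write $[w]$ for the value of $w$ in $A$, $\bar w$ for its formal inverse, and $\varepsilon$ for the empty word. The *support* of $w$ is the least $X$ such that $w$ is an $X$-word. A word is *mixed* if it has letters of both signs. Otherwise, it is *positive* or *negative*.

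### 1.2. The rules

**1.2.1. Two rewriting systems.** Let $s\ne t$ with $m=m_{st}<\infty$. Among the two alternating words of length $m-1$ in $s$ and $t$, let $s\backslash t$ be the one that starts with $t$, and $t/s$ the one that ends with $t$. The braid relation can be written in two ways:
$$s\,(s\backslash t)=t\,(t\backslash s)\qquad\text{and}\qquad (t/s)\,s=(s/t)\,t .$$
We consider the following rules, which can be applied to any factor of a word:

- *free reduction*: $s\bar s\to\varepsilon$ and $\bar ss\to\varepsilon$;
- *right reversing*: $\bar st\to(s\backslash t)\,\overline{(t\backslash s)}$;
- *left reversing*: $s\bar t\to\overline{(t/s)}\,(s/t)$;
- *braiding*: $\langle st\rangle^m\to\langle ts\rangle^m$ and $\overline{\langle st\rangle^m}\to\overline{\langle ts\rangle^m}$;
- *turning*: $s\bar s\to\bar ss$ and $\bar ss\to s\bar s$.

Braiding with $m=2$ is called *commutation*. We define two systems:

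- $\mathcal H$ consists of free reduction, both reversings and braiding;
- $\mathcal T$ consists of free reduction, both reversings, commutation and turning.

We write $w\to^*w'$ if $w$ rewrites into $w'$ in the system under consideration. Property H for Artin's presentation says that $[w]=1$ implies $w\to^*\varepsilon$ in $\mathcal H$; see [DHR, §1.4].

**1.2.2. Elementary properties.** In both systems, a rule preserves the value of a word and does not enlarge its support.

If $m_{st}=2$, then two consecutive letters on $s$ and $t$ can be exchanged whatever their signs. One uses commutation if the signs agree and reversing otherwise.

Both systems are invariant under two symmetries of words: changing the sign of every letter in place, and reading the word backwards. Each symmetry exchanges the two reversings. The first one induces an automorphism of $A$ that preserves every $A_X$.

**1.2.3. Splitting.** A word $w$ *splits* in a system if the following holds. For all $J,K\subseteq S$ such that $[w]\in A_JA_K$, there exist a $J$-word $v$ and a $K$-word $v'$ with $w\to^*vv'$.

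**1.2.4. Theorem.** *For every Coxeter system, every word splits in $\mathcal T$. In particular:*

**i)** *a word $w$ satisfies $[w]=1$ if, and only if, $w\to^*\varepsilon$ in $\mathcal T$;*

**ii)** *it satisfies $[w]\in A_J$ if, and only if, it rewrites into a $J$-word in $\mathcal T$;*

**iii)** *Artin's presentation extended by the relations $ss=ss$, for $s\in S$, has Property H.*

Assertions i) and ii) are the cases $J=K=\emptyset$ and $K=\emptyset$. Assertion iii) follows from i), because right and left reversing for the relation $ss=ss$ are the two turning rules. The proof of the theorem is completed in 3.2.3.

### 1.3. Products of parabolic subgroups

We need to know that the letters of a splitting can be chosen in the support of the word. For this we use the retraction of Charney and Paris [CP], whose construction we recall. It also gives van der Lek's embedding theorem [vdL].

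**1.3.1. The retraction.** Fix $X\subseteq S$. Every $u\in W$ can be written uniquely as $u=xd$, where $x\in W_X$ and $d$ is the shortest element of $W_Xu$. For $s\in S$, Deodhar's lemma [GPf, Lemma 2.1.2] leaves two possibilities:

- the reflection $usu^{-1}$ lies in $W_X$, the element $t=dsd^{-1}$ lies in $X$, and $us=(xt)d$;
- the reflection $usu^{-1}$ is not in $W_X$, and $ds$ is the shortest element of $W_Xus$.

Read a word $w$ from left to right, and let $u$ be the image in $W$ of the prefix already read. On reading $s^{\pm1}$, output $t^{\pm1}$ in the first case and nothing in the second. This produces an $X$-word $\pi(w)$. If $w$ is an $X$-word, then $\pi(w)=w$.

We check that the class of $\pi(w)$ in the Artin group presented on $X$ depends only on $[w]$. A trivial factor outputs a trivial factor or nothing. Now read the two sides of a braid relation on $s,t$, starting from the same $u=xd$. Each side meets every reflection of $uW_{\{s,t\}}u^{-1}$ exactly once. If two of these reflections lie in $W_X$, then all of them do, since their roots span the plane that contains the others. There are thus three cases.

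- If none lies in $W_X$, both outputs are empty.
- If exactly one, say $r$, lies in $W_X$, both outputs are the letter $x^{-1}rx$.
- If all lie in $W_X$, then $d$ stays constant. The outputs are the two sides of the braid relation on $dsd^{-1}$ and $dtd^{-1}$.

It follows that $A_X$ is the Artin group presented on $X$, and that $[\pi(w)]=[w]$ whenever $[w]\in A_X$.

**1.3.2. Proposition.** *For all $X,J,K\subseteq S$, we have*
$$A_X\cap A_JA_K=A_{X\cap J}\,A_{X\cap K}.$$

*Proof.* Only the inclusion from left to right needs a proof. Let $v$ be a $J$-word and $v'$ a $K$-word with $[vv']\in A_X$. We compute $\pi(vv')$.

While $v$ is read, the current element $u$ lies in $W_J$. A reduced expression of $d$ is a suffix of one of $u$, so $d$ lies in $W_J$ as well. Thus every letter that is output lies in $X\cap W_J=X\cap J$.

While $v'$ is read, we have $u\in W_XW_K$, because the image of $vv'$ lies in $W_X$. The coset $W_Xu$ then meets $W_K$, so its shortest element $d$ lies in $W_K$. Thus every letter that is output lies in $X\cap K$. We conclude with $[vv']=[\pi(vv')]$. ∎

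## 2. Reduction to diagrams without infinite labels

Turning is not used in this section.

### 2.1. Positive words

**2.1.1. The Bruhat order.** We use the subword and lifting properties of the Bruhat order [BB, §2.2]. An element of $W_JW_K$ has a reduced expression made of a $J$-word followed by a $K$-word: start from any expression of this shape and apply the deletion property. By the subword property, $W_JW_K$ is therefore a lower set for the Bruhat order.

**2.1.2. Lemma.** *Let $w=s_1\cdots s_n$ be a positive word with $[w]\in A_JA_K$. Then the image in $W$ of every subsequence of $w$ lies in $W_JW_K$.*

*Proof.* Consider the real Iwahori–Hecke algebra of $W$ with parameter $2$. It has a basis $(T_u)_{u\in W}$ such that
$$T_uT_s=\begin{cases}T_{us}&\text{if } us>u,\\ T_u+2T_{us}&\text{if } us<u.\end{cases}$$
The elements $T_s$ satisfy the braid relations, and $T_s^{-1}=(T_s-1)/2$. So $s\mapsto T_s$ defines a morphism from $A$ to the group of units.

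The image of $A_J$ lies in the span of the $T_u$ with $u\in W_J$. The span of the $T_u$ with $u\in W_JW_K$ is stable under right multiplication by $T_s^{\pm1}$ for $s\in K$. Hence it contains the image of $A_JA_K$.

Put $u_0=1$, and let $u_i$ be the greater of $u_{i-1}$ and $u_{i-1}s_i$. By induction on $i$, the product $T_{s_1}\cdots T_{s_i}$ has nonnegative coefficients, and its coefficient on $T_{u_i}$ is positive. Therefore $u_n\in W_JW_K$.

By the lifting property, $z\leq u_{i-1}$ implies both $z\leq u_i$ and $zs_i\leq u_i$. So the image of every subsequence of $w$ is at most $u_n$. We conclude by 2.1.1. ∎

**2.1.3. Proposition.** *Every positive or negative word splits by commutations alone.*

*Proof.* By symmetry, we may assume that $w=s_1\cdots s_n$ is positive. Suppose that $[w]\in A_JA_K$.

Call *chain* a sequence $i_0<\dots<i_r$ of positions, with $r\ge0$, in which consecutive positions carry equal or adjacent letters. Let $D$ be the set of positions at which some chain with $s_{i_0}\notin J$ ends.

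Every position outside $D$ carries a letter of $J$. Moreover, if $i\in D$, $j\notin D$ and $i<j$, then $m_{s_is_j}=2$, for otherwise the chain could be extended to $j$. So commutations transform $w$ into $vv'$, where $v'$ is formed by the letters in $D$ and $v$ is a $J$-word. It remains to see that $v'$ is a $K$-word.

If it is not, there is a chain with $s_{i_0}\notin J$ and $s_{i_r}\notin K$. Choose one with $r$ minimal. Its letters are pairwise distinct, since a repetition would allow one to shorten it. Consecutive letters are then adjacent. Hence $s_{i_0}\cdots s_{i_r}$ is a reduced expression to which no braid relation applies, so it is the only reduced expression of its image $z$ in $W$.

This expression starts outside $J$ and ends outside $K$. By 2.1.1, we get $z\notin W_JW_K$, which contradicts Lemma 2.1.2. ∎

### 2.2. Direct products and amalgams

**2.2.1. Theorem.** *Let $\mathcal R$ be either $\mathcal H$ or $\mathcal T$. Assume that every mixed word with connected $\infty$-free support splits in $\mathcal R$. Then every word splits in $\mathcal R$.*

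*Proof.* We show that every $X$-word $w$ splits, by induction on $|X|$. We may assume that the support of $w$ is $X$. Let $[w]\in A_JA_K$. By Proposition 1.3.2, we may also assume that $J,K\subseteq X$.

If $X$ is connected and $\infty$-free, the hypothesis or Proposition 2.1.3 applies. Two cases remain.

*First case: $X$ is disconnected.* Write $X=X_1\sqcup X_2$, where both parts are nonempty and no letter of $X_1$ is adjacent to a letter of $X_2$. By 1.2.2, we have $w\to^*w_1w_2$, where $w_i$ is an $X_i$-word. Projecting $A_X=A_{X_1}\times A_{X_2}$ onto its factors gives $[w_i]\in A_JA_K$.

By induction, $w_i\to^*v_iv_i'$, where $v_i$ is a $J$-word and $v_i'$ is a $K$-word. Both have their support in $X_i$. Hence
$$w\to^*v_1v_1'v_2v_2'\to^*(v_1v_2)(v_1'v_2').$$

*Second case: there are $s,t\in X$ with $m_{st}=\infty$.* Put
$$X_1=X\setminus\{s\},\qquad X_2=X\setminus\{t\},\qquad X_0=X\setminus\{s,t\}.$$
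By 1.3.1, the group $A_X$ is the amalgam of $A_{X_1}$ and $A_{X_2}$ over $A_{X_0}$. We prove the assertion for every $X$-word of the form $w=w_1\cdots w_k$, where each factor is an $X_1$-word or an $X_2$-word, by a second induction on $k$. The case $k\leq1$ is given by the first induction.

Let $k\geq2$. If two consecutive factors are of the same kind, we merge them. If some $[w_i]$ lies in $A_{X_0}$, the first induction rewrites $w_i$ into an $X_0$-word, which we merge with a neighbour. In both situations $k$ decreases. So we may assume that the kinds alternate and that no $[w_i]$ lies in $A_{X_0}$.

Consider the Bass–Serre tree of the amalgam [Se], and let $e$ be its base edge, whose stabiliser is $A_{X_0}$. The edges
$$e_i=[w_1\cdots w_i]\,e,\qquad 0\le i\le k,$$
form a path without backtracking.

For $I\subseteq X$, let $\Theta_I$ be the union of the closed edges $ae$ with $a\in A_I$. Every generator fixes an endpoint of $e$, so $\Theta_I$ is a subtree. Write $[w]=ab$ with $a\in A_J$ and $b\in A_K$. The subtrees $\Theta_J$ and $a\Theta_K=[w]\Theta_K$ share the edge $ae$. Their union is therefore a subtree. It contains $e_0$ and $e_k$, so it contains every $e_i$.

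Suppose that $e_1$ lies in $\Theta_J$. Then $[w_1]\in A_JA_{X_0}$. The first induction gives $w_1\to^*vc$, where $v$ is a $J$-word and $c$ is an $X_0$-word. The word $(cw_2)w_3\cdots w_k$ has $k-1$ factors, and its value $[v]^{-1}[w]$ lies in $A_JA_K$. The second induction applies to it, and the result follows.

Suppose that $e_1$ does not lie in $\Theta_J$. Since $\Theta_J$ is a subtree that contains $e_0$, it contains no $e_i$ with $i\geq1$. Hence $e_{k-1}$ lies in $[w]\Theta_K$, which means that $[w_k]\in A_{X_0}A_K$. The first induction gives $w_k\to^*cv'$, where $c$ is an $X_0$-word and $v'$ is a $K$-word. We conclude by applying the second induction to $w_1\cdots w_{k-2}(w_{k-1}c)$, whose value $[w][v']^{-1}$ lies in $A_JA_K$. ∎

## 3. Transport of spurs

In this section, we work in the system $\mathcal T$. We fix a connected $\infty$-free subset $X$ of $S$ with at least two elements.

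### 3.1. Creating and moving spurs

A *spur on $s$* is a factor $s\bar s$ or $\bar ss$. Turning exchanges these two words, so we write $\{s\}$ for either of them.

**3.1.1. Lemma.** *If $s,t\in X$ are adjacent, then*
$$\bar st\ \to^*\ t\bar t\cdot\bar st\cdot s\bar s .$$

*Proof.* Put $m=m_{st}$, $p=\langle ts\rangle^{m-2}$ and $q=\langle st\rangle^{m-2}$. Write $s\backslash t=px$ and $t\backslash s=qy$, where $x$ and $y$ are the letters $s$ and $t$ in some order. The alternating word of length $m-1$ that ends with $y$ is $qy=sp$. The one that ends with $x$ is $px=tq$. Thus a right reversing followed by a left reversing gives
$$\bar st\ \to\ p\,x\bar y\,\bar q\ \to\ p\,\overline{(sp)}\,(tq)\,\bar q\ =\ p\bar p\cdot\bar st\cdot q\bar q .$$
Since $m\geq3$, the word $p$ starts with $t$ and the word $q$ starts with $s$. Free reduction shortens $p\bar p$ to $t\bar t$, and $q\bar q$ to $s\bar s$. ∎

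**3.1.2. Lemma.** *Let $s,t\in X$, and let $x$ be $t$ or $\bar t$.*

**i)** *We have $\{s\}x\to^*x\{s\}$ and $x\{s\}\to^*\{s\}x$.*

**ii)** *If $s$ and $t$ are adjacent, then $\{s\}x\to^*\{t\}\{s\}\,x\,\{s\}$.*

*Proof.* For i), the symmetries of 1.2.2 and turning reduce the assertion to the word $s\bar s\,t$. There are three cases.

- If $t=s$, this word is $s\cdot\bar ss$, which already has the required form.
- If $m_{st}=2$, then $s\bar st\to st\bar s\to t\,s\bar s$.
- If $s$ and $t$ are adjacent, Lemma 3.1.1 gives
$$s\bar s\,t\ \to^*\ s\cdot t\bar t\cdot\bar st\cdot s\bar s. \tag{1}$$
Two free reductions then give $t\,s\bar s$.

For ii), we may assume $x=t$ by symmetry. In the right-hand side of (1), use i) to move the spur $t\bar t$ to the left of the first letter. The result is $\{t\}\{s\}\,t\,\{s\}$. ∎

By i), a spur on a letter of $X$ can be moved to any position in an $X$-word.

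**3.1.3. Lemma.** *A mixed word with support $X$ rewrites into a word with support $X$ that contains a spur.*

*Proof.* Say that two occurrences of letters are *opposed* if they have opposite signs and their generators are equal or adjacent. Opposed occurrences exist. Otherwise each generator would occur with only one sign, and this sign would be constant on the connected set $X$.

Choose opposed occurrences at minimal distance. By symmetry, they bound a factor $s\,u\,\bar t$. By minimality:

- each negative letter of $u$ has label $2$ with $s$ and with every positive letter of $u$;
- each positive letter of $u$ has label $2$ with $t$.

Using 1.2.2, move the negative letters of $u$ to the left of $s$. Then move $\bar t$ to the left of the positive letters of $u$. This produces the factor $s\bar t$. If $s=t$, it is a spur. If not, Lemma 3.1.1, with all signs changed, produces one. The support has not changed. ∎

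### 3.2. Rewriting of mixed words

**3.2.1. Theorem.** *Let $X$ be connected and $\infty$-free, with $|X|\geq2$, and let $w$ be a mixed word with support $X$. Then $w\to^*w'$ in $\mathcal T$ for every $X$-word $w'$ such that $[w']=[w]$.*

*Proof.* We first build a supply of spurs at the left end of the word, and then use it to simulate insertions.

*Building the supply.* By Lemmas 3.1.3 and 3.1.2, we have $w\to^*\{s\}\,z$ for some $s\in X$ and some $X$-word $z$ in which every generator of $X\setminus\{s\}$ occurs.

Suppose that we have reached $\Omega z$, where $\Omega$ is a product of spurs that includes a spur on $s$. Let $Z$ be the set of generators that occur in $\Omega$. If $Z\neq X$, connectedness gives $r\in Z$ and $t\in X\setminus Z$ that are adjacent. The generator $t$ occurs in $z$. Move a spur on $r$ to the left of such an occurrence, apply Lemma 3.1.2 ii), and move the three resulting spurs back to the left end. This adds $t$ to $Z$ and leaves $z$ unchanged.

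After finitely many repetitions, and after deleting superfluous spurs, we obtain $w\to^*\Omega z$, where $\Omega$ consists of one spur on each generator of $X$. By Lemma 3.1.2 i), these spurs can be permuted at will.

*Simulating an insertion.* Let $t\in X$, and choose $r\in X$ adjacent to $t$. Lemma 3.1.2 gives
$$\{r\}\,t\bar t\ \to^*\ \{t\}\{r\}\,t\,\{r\}\,\bar t\ \to\ \{t\}\{r\}\,t\bar t .$$
Thus $\Omega\to^*\Omega\{t\}$. Moving the new spur to the right, we get
$$\Omega\,uu'\ \to^*\ \Omega\,u\,\{t\}\,u'$$
for all $X$-words $u$ and $u'$.

*Simulating a braid relation.* Once insertions are available, a positive factor $s(s\backslash t)$ can be replaced by $t(t\backslash s)$. Insert $t\bar t$ in front of it, reverse, and reduce:
$$t\cdot\bar ts\cdot(s\backslash t)\ \to\ t\,(t\backslash s)\,\overline{(s\backslash t)}\,(s\backslash t)\ \to^*\ t\,(t\backslash s).$$

*Conclusion.* We have $[z]=[w']$. By 1.3.1, the group $A_X$ is presented by the braid relations on $X$. So $z$ and $w'$ are connected by braid relations on positive factors, and by insertions and deletions of spurs, all within $X$-words. Each of these steps can be carried out to the right of $\Omega$. Hence
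$$w\to^*\Omega z\to^*\Omega w'\to^*w',$$
where the last steps are free reductions. ∎

**3.2.2. Remark.** The simulation is efficient. Suppose that $w$ and $w'$ are connected by $N$ braid relations, insertions and deletions, through $X$-words of length at most $\ell$. Lemma 3.1.3 uses $O(\ell^2)$ exchanges of letters, and these can be undone. The supply has bounded length, and each transport of a spur takes $O(\ell)$ steps. So $w\to^*w'$ in $O(\ell^2+N\ell)$ steps of $\mathcal T$, with constants that depend only on the Coxeter matrix.

**3.2.3. Proof of Theorem 1.2.4.** By Theorem 2.2.1, it suffices to split a mixed word $w$ whose support is connected and $\infty$-free.

If the support has one element, free reduction makes $w$ positive or negative, and Proposition 2.1.3 applies.

Otherwise, let $X$ be the support and assume that $[w]\in A_JA_K$. Proposition 1.3.2 gives an $(X\cap J)$-word $v$ and an $(X\cap K)$-word $v'$ such that $[w]=[vv']$. Theorem 3.2.1 then gives $w\to^*vv'$. ∎

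## 4. Limits of the result

### 4.1. Products of four parabolic subgroups

Splitting does not extend to arbitrarily long products of parabolic subgroups. This remains so if all the rules of $\mathcal H$ and $\mathcal T$ are allowed together.

**4.1.1. Example.** Let $A$ be the braid group on four strands, with generators $r,s,t$ and relations $rsr=srs$, $sts=tst$ and $rt=tr$. Let $w=srtssr$. In $A$, we have
$$r\cdot srtssr=srstssr=srtstsr=srttstr=sttrsrt=stts\cdot r\cdot st .$$
Hence
$$[w]\in A_{\{r\}}\,A_{\{s,t\}}\,A_{\{r\}}\,A_{\{s,t\}} .$$
The only other word into which $w$ can be rewritten is $strssr$. In both words, an $s$ precedes the first $r$, and another $s$ separates the two occurrences of $r$. So neither word is a concatenation of four words over $\{r\}$, $\{s,t\}$, $\{r\}$ and $\{s,t\}$, in this order.

### 4.2. The conjecture of Dehornoy and Godelle

**4.2.1. The role of turning.** Turning cannot be derived from $\mathcal H$, since the only rule of $\mathcal H$ that applies to $s\bar s$ deletes it. There is also a structural difference. Property H for Artin's presentation implies that the Artin monoid embeds in the Artin group; see [De, Proposition 3.29] and [DG]. This embedding is a theorem of Paris [Pa]. The implication rests on the fact that reversing keeps a path inside the Cayley graph of the monoid.

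Turning does not have this property. Read from the identity, the path $s\bar s$ stays in the monoid, whereas $\bar ss$ leaves it. Accordingly, our proof neither uses nor recovers Paris's theorem.

**4.2.2. What remains.** Turning is used only in Section 3. By Theorem 2.2.1, the conjecture of [DG] holds for a Coxeter system as soon as every mixed word with connected $\infty$-free support splits in $\mathcal H$. We have not proved this last statement.
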